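\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),wide,labelindent=0pt}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Op}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1:}\ }

\begin{document}
\title{Sobolev regularity of Gaussian random fields:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
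Henderson characterized, in terms of the covariance function, the measurable Gaussian processes whose sample paths lie in $W^{m,p}(\D)$, for $1<p<+\infty$ and any open set $\D\subset\mathbb{R}^d$. We give a short and self-contained proof of this result. All of its conditions are compared with a single one, namely that each symmetric cross derivative of the covariance is dominated by a product $s(x)s(y)$ with $s\in L^p(\D)$. The proof uses neither Fernique's theorem nor the theory of Gaussian measures on Banach spaces, and it also covers $p=1$. The Mercer and RKHS criteria of the case $p=2$ follow in a few lines.
\end{abstract}

\section{Introduction}
The Sobolev space $W^{m,p}(\D)$ consists of the functions whose weak derivatives of order at most $m$ lie in $L^p(\D)$. It is the usual home of solutions of partial differential equations. When such a solution is modelled by a Gaussian process $(U(x))_{x\in\D}$, one chooses a covariance function $k$, and one would like to read off from $k$ whether the sample paths belong to this space.

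For $m=0$ the answer is classical: the standard deviation must lie in $L^p(\D)$ \cite{rajput,vtc}. For $p=2$, Scheuerer \cite{scheuerer} gave a sufficient condition on the cross derivatives $\partial^{\alpha,\alpha}k$ along the diagonal, under continuity assumptions. Henderson \cite{henderson} obtained necessary and sufficient conditions for every $m$, every $p\in(1,+\infty)$ and every open set, assuming only that the process is measurable with locally integrable standard deviation. Later work has dealt with H\"older regularity \cite{dacosta}, with Mercer expansions in Sobolev spaces \cite{rademacher} and with Banach spaces on which point evaluations are continuous \cite{karvonen}.

The proof in \cite{henderson} rests on Fernique's theorem, on the description of Gaussian covariances in spaces of type $2$ and cotype $2$, and on the correspondence between Gaussian measures on $L^p$ and measurable processes. It also needs finite difference estimates and the separability of $C_c^\infty(\D)$, and its treatment of $p=2$ uses Dudley's results on ellipsoids. One could instead assemble a proof from the theory of $\gamma$-radonifying operators \cite{neerven}. This would call for the integrability and series expansion of Gaussian vectors, the square function description of $\gamma$-radonifying operators into $L^p$, and the Kwapie\'n--Szyma\'nski theorem \cite{kwapien}.

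The aim of this article is to prove Henderson's two characterizations (\cite{henderson}, Propositions 3.1 and 4.4) with none of these results. We add to his list the condition
\begin{equation}\label{eq:intro}
|\partial^{\alpha,\alpha}k(x,y)|\le s_\alpha(x)s_\alpha(y)\quad\text{a.e., for some } s_\alpha\in L^p(\D),
\end{equation}
which does not involve values on the diagonal. The argument then has three parts.
\begin{itemize}[wide,labelindent=0pt]
\item Sobolev regularity of the paths implies \eqref{eq:intro}. One takes for $s_\alpha$ a multiple of $\E[\one_B|\partial^\alpha U|]$, where $B$ is an event on which $\|\partial^\alpha U\|_p$ is bounded. The only Gaussian estimate needed concerns one real random variable.
\item Condition \eqref{eq:intro} allows any expansion $k=\sum_nf_n\otimes f_n$ to be differentiated term by term. This is a deterministic lemma.
\item The differentiated expansion gives each of Henderson's conditions by an explicit construction.
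\end{itemize}
Apart from basic facts on integration, distributions and Hilbert spaces, we use the Hahn--Banach theorem, Lebesgue's differentiation theorem, the spectral theorem and the almost sure convergence of series of independent centered variables with summable variances. Reflexivity plays no role, so the case $p=1$, left open in \cite{henderson}, is included.

Several ingredients are borrowed. Domination by one $L^p$ function is a known criterion for an operator into $L^p$ to be $\gamma$-radonifying (\cite{nvw}, Lemma 2.1; see also \cite{vtc}), and Lemma \ref{lem:dom} adapts this idea to weak derivatives of kernels. Integrating over an event on which a random norm is bounded is an old device from the theory of random series \cite{kahane}. The separability in Lemma \ref{lem:exp} is known, see \cite{cohn}. The weight $s^{1-p/2}$ used when $p\le2$ comes from the proof of Proposition 3.5 in \cite{henderson}. The decomposition built by averaging over blocks when $p>2$ is an instance of the result of \cite{kwapien}, and we claim no novelty for it. The contribution here is to route the whole theorem through \eqref{eq:intro}.

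Section \ref{sec:prelim} states three lemmas. Section \ref{sec:general} treats general $p$ and Section \ref{sec:hilbert} treats $p=2$. Section \ref{sec:ccl} concludes, and Section \ref{sec:appendix} contains the proofs of the lemmas.

\paragraph{Notations} Throughout, $\D\subset\mathbb{R}^d$ is a nonempty open set, $m\in\mathbb{N}_0$, $1\le p<+\infty$ and $1/p+1/q=1$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\langle u,v\rangle$ for the integral of $uv$, over $\D$ or over $\D\times\D$. We set $(f\otimes g)(x,y)=f(x)g(y)$. A \emph{representer} of an element of $L^p$ is a Borel function in its equivalence class. Finally $C_p=\E|\gamma|^p$, where $\gamma\sim\mathcal{N}(0,1)$.

\section{Preliminary notions and lemmas}\label{sec:prelim}

\subsection{Weak derivatives and mollifiers}
The weak derivative $\partial^\alpha u$ of $u\in L^1_{loc}(\D)$ exists when the distributional derivative is a locally integrable function. The space $W^{m,p}(\D)$ is complete for the norm $(\sum_{|\alpha|\le m}\|\partial^\alpha u\|_p^p)^{1/p}$, and $H^m(\D)=W^{m,2}(\D)$. On $\D\times\D$ we write $\partial^{\alpha,\alpha}=\partial_x^\alpha\partial_y^\alpha$, so that $\partial^{\alpha,\alpha}(f\otimes f)=\partial^\alpha f\otimes\partial^\alpha f$.

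Fix a smooth $\rho\ge0$ with integral $1$, supported in the unit ball, and let $\rho_{j,x}(y)=j^d\rho(j(y-x))$. For $x\in\D$ and $j$ large, $\rho_{j,x}\in C_c^\infty(\D)$. By Lebesgue's differentiation theorem, every $v\in L^1_{loc}(\D)$ satisfies
\begin{equation}\label{eq:lebesgue}
\lim_{j\to\infty}\langle v,\rho_{j,x}\rangle=v(x)\quad\text{for a.e. }x\in\D.
\end{equation}

\subsection{Integral operators}
A kernel $\kappa\in L^p(\D\times\D)$ defines an operator $\Op_\kappa:L^q(\D)\to L^p(\D)$ by $\Op_\kappa f=\int_\D\kappa(\cdot,y)f(y)dy$, of norm at most $\|\kappa\|_p$. Note that $\|\psi\otimes\psi\|_p=\|\psi\|_p^2$. When $\partial^{\alpha,\alpha}k\in L^p(\D\times\D)$, its operator is denoted $\Op_k^\alpha$.

Let $p=2$. If $\Op_\kappa$ is symmetric and positive, the spectral theorem gives a \emph{Mercer decomposition} $\kappa=\sum_n\lambda_n\phi_n\otimes\phi_n$ in $L^2(\D\times\D)$. Here $\lambda_n\ge0$, $(\phi_n)$ is an orthonormal basis of $L^2(\D)$ and $\Tr(\Op_\kappa)=\sum_n\lambda_n$. Moreover, if $\sum_n\|h_n\|_2^2<+\infty$, the operator with kernel $\kappa=\sum_nh_n\otimes h_n$ is symmetric and positive, and Parseval's identity gives
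\begin{equation}\label{eq:trace}
\Tr(\Op_\kappa)=\sum_n\|h_n\|_2^2.
\end{equation}

\subsection{Gaussian processes}
A process on $(\Omega,\mathcal{F},\Prob)$ is \emph{measurable} if $(\omega,x)\mapsto U_\omega(x)$ is $\mathcal{F}\otimes\mathcal{B}(\D)$-measurable. The reproducing kernel Hilbert space (RKHS) $H_k$ of a covariance function $k$ is the unique Hilbert space of functions on $\D$ that contains every $k(x,\cdot)$ and in which $\langle f,k(x,\cdot)\rangle_{H_k}=f(x)$.

\begin{lemma}[Elementary estimates]\label{lem:gauss}\leavevmode
\begin{enumerate}
\item For any centered Gaussian variable $Z$ and any event $B$,
\[\Prob(B)^2\,(\E Z^2)^{1/2}\le4\,\E[\one_B|Z|].\]
\item A measurable centered Gaussian process $V$ with standard deviation function $\tau$ satisfies $\E\|V\|_p^p=C_p\|\tau\|_p^p$.
\item (Khintchine's inequality) With $K_p=(\pi/2)^{1/2}C_p^{1/p}$, any $g_1,\dots,g_N\in L^p(\D)$ satisfy
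\[2^{-N}\sum_{\varepsilon\in\{\pm1\}^N}\Big\|\sum_n\varepsilon_ng_n\Big\|_p^p\le K_p^p\,\Big\|\Big(\sum_ng_n^2\Big)^{1/2}\Big\|_p^p.\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Series expansion]\label{lem:exp}
Let $U$ be a measurable centered Gaussian process with covariance function $k$, such that $\sigma(x)=k(x,x)^{1/2}$ lies in $L^1_{loc}(\D)$.
\begin{enumerate}
\item The space $H_k$ has a finite or countable orthonormal basis $(f_n)$ of locally integrable Borel functions, and there are independent standard Gaussian variables $\xi_n$ such that $U(x)=\sum_n\xi_nf_n(x)$ in $L^2(\Prob)$ for every $x$. Moreover $k=\sum_nf_n\otimes f_n$, both pointwise and in $L^1_{loc}(\D\times\D)$.
\item The sample paths lie in $L^1_{loc}(\D)$ almost surely. For $\varphi,\psi\in C_c^\infty(\D)$, the variable $\langle U,\varphi\rangle$ is centered Gaussian and $\E[\langle U,\varphi\rangle\langle U,\psi\rangle]=\langle k,\varphi\otimes\psi\rangle$.
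\end{enumerate}
\end{lemma}

\subsection{Term by term differentiation of a kernel}
\begin{lemma}[Dominated kernels]\label{lem:dom}
Let $(f_n)\subset L^1_{loc}(\D)$ be any finite or infinite sequence such that $k=\sum_nf_n\otimes f_n$ converges in $L^1_{loc}(\D\times\D)$. Let $\alpha$ be a multi-index and let $s\in L^p(\D)$ be nonnegative. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\langle k,\partial^\alpha\varphi\otimes\partial^\alpha\varphi\rangle\le\langle s,|\varphi|\rangle^2$ for all $\varphi\in C_c^\infty(\D)$.
\item The weak derivatives $\partial^\alpha f_n$ exist and $\sum_n(\partial^\alpha f_n)^2\le s^2$ a.e.
\item The weak derivative $\partial^{\alpha,\alpha}k$ exists and $|\partial^{\alpha,\alpha}k|\le s\otimes s$ a.e.
\end{enumerate}
When they hold,
\begin{equation}\label{eq:termwise}
\partial^{\alpha,\alpha}k=\sum_n\partial^\alpha f_n\otimes\partial^\alpha f_n\quad\text{in }L^p(\D\times\D).
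\end{equation}
\end{lemma}

\section{Sobolev regularity of the sample paths: the general case, $1\le p<+\infty$}\label{sec:general}
For $p>1$, the equivalence of the first three points below is Proposition 3.1 of \cite{henderson}.

\begin{proposition}[Sample paths in $W^{m,p}$]\label{prop:main}
Let $(U(x))_{x\in\D}$ be a measurable centered Gaussian process with covariance function $k$ and standard deviation $\sigma\in L^1_{loc}(\D)$. Let $1\le p<+\infty$. The following are equivalent.
\begin{enumerate}
\item (Sample path regularity) Almost surely, $U_\omega\in W^{m,p}(\D)$.
\item (Integral criterion) For all $|\alpha|\le m$, $\partial^{\alpha,\alpha}k$ lies in $L^p(\D\times\D)$ and has a representer $k_\alpha$ which is the covariance function of a measurable Gaussian process, with $\sigma_\alpha(x):=k_\alpha(x,x)^{1/2}$ in $L^p(\D)$.
\item (Covariance structure) For all $|\alpha|\le m$, $\partial^{\alpha,\alpha}k$ lies in $L^p(\D\times\D)$ and $\Op_k^\alpha$ is symmetric, positive and nuclear, in the following sense. There are $\lambda_n^\alpha\ge0$ and $\psi_n^\alpha\in L^p(\D)$ with
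\begin{equation}\label{eq:nuclear}
\sum_n\lambda_n^\alpha\|\psi_n^\alpha\|_p^2<+\infty,\qquad
\partial^{\alpha,\alpha}k=\sum_n\lambda_n^\alpha\,\psi_n^\alpha\otimes\psi_n^\alpha\quad\text{in }L^p(\D\times\D).
\end{equation}
If $p\le2$, they can moreover be chosen so that $\sum_n\lambda_n^\alpha<+\infty$ and $\psi_n^\alpha=A_\alpha\phi_n^\alpha$, where $A_\alpha:L^2(\D)\to L^p(\D)$ is bounded and $(\phi_n^\alpha)$ is an orthonormal basis of $L^2(\D)$.
\item (Domination) For all $|\alpha|\le m$, the weak derivative $\partial^{\alpha,\alpha}k$ exists and $|\partial^{\alpha,\alpha}k|\le s_\alpha\otimes s_\alpha$ a.e., for some nonnegative $s_\alpha\in L^p(\D)$.
\end{enumerate}
\end{proposition}

\begin{example}[The last clause of (iii)]
This clause is part of the condition, and it cannot be dropped when $p<2$. Take $m=0$, $\D=(0,+\infty)$ and $U=\sum_{n\ge1}n^{-1/p}\gamma_n\one_{(n-1,n]}$, with independent standard Gaussian $\gamma_n$. Then \eqref{eq:nuclear} holds with $\lambda_n=n^{-2/p}$, but $\|U\|_p^p=\sum_n|\gamma_n|^p/n=+\infty$ almost surely.
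\end{example}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We show that each of (i), (ii), (iii) implies (iv), and then the three converses. The index $\alpha$ is omitted when it is fixed. Let $(\xi_n)$ and $(f_n)$ be given by Lemma \ref{lem:exp}.

\step{$(i)\Rightarrow(iv)$} Let $\Omega_0$ be an event of positive probability on which $U_\omega\in W^{m,p}(\D)$. On $\Omega_0\times\D$, set
\[G_\omega(x)=\liminf_{j\to\infty}|\langle U_\omega,\partial^\alpha\rho_{j,x}\rangle|.\]
This function is jointly measurable by Fubini's theorem, and $G_\omega=|\partial^\alpha U_\omega|$ a.e.\ by \eqref{eq:lebesgue}. Choose $t$ so that $B=\{\omega\in\Omega_0:\|G_\omega\|_p\le t\}$ has probability $b>0$, and define
\[s(x)=4b^{-2}\,\E[\one_BG(x)].\]
By Jensen's inequality and Tonelli's theorem, $\|s\|_p\le4b^{-2}t$. For $\varphi\in C_c^\infty(\D)$, apply Lemma \ref{lem:gauss}(i) to the Gaussian variable $Z=\langle U,\partial^\alpha\varphi\rangle$. On $B$ we have $|Z|\le\langle G,|\varphi|\rangle$, so
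\[\langle k,\partial^\alpha\varphi\otimes\partial^\alpha\varphi\rangle^{1/2}=(\E Z^2)^{1/2}\le4b^{-2}\,\E[\one_B|Z|]\le\langle s,|\varphi|\rangle.\]
This is Point (a) of Lemma \ref{lem:dom}, and Point (c) gives (iv).

\step{$(ii)\Rightarrow(iv)$} By the Cauchy--Schwarz inequality, $|k_\alpha|\le\sigma_\alpha\otimes\sigma_\alpha$.

\step{$(iii)\Rightarrow(iv)$} Let $s=(\sum_n\lambda_n\psi_n^2)^{1/2}$. The partial sums of the kernel in \eqref{eq:nuclear} are bounded in absolute value by $s\otimes s$, so it is enough to show that $s\in L^p(\D)$. If $p>2$, the triangle inequality in $L^{p/2}$ gives $\|s\|_p^2\le\sum_n\lambda_n\|\psi_n\|_p^2$. If $p\le2$, take independent standard Gaussian $\gamma_n$. By Lemma \ref{lem:gauss}(ii) and Jensen's inequality,
\[C_p\Big\|\Big(\sum_{n\le N}\lambda_n\psi_n^2\Big)^{1/2}\Big\|_p^p
=\E\Big\|A\sum_{n\le N}\gamma_n\sqrt{\lambda_n}\,\phi_n\Big\|_p^p
\le\|A\|^p\Big(\sum_n\lambda_n\Big)^{p/2},\]
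and we let $N\to\infty$.

\medskip
Assume (iv) from now on. By Lemma \ref{lem:dom}, every $f_n$ lies in $W^{m,p}(\D)$ and \eqref{eq:termwise} holds. We can choose representers $g_n^\alpha$ of $\partial^\alpha f_n$ such that $\sum_n(g_n^\alpha)^2\le s_\alpha^2<+\infty$ everywhere. The tails $r_N^\alpha=(\sum_{n>N}(g_n^\alpha)^2)^{1/2}$ tend to $0$ in $L^p(\D)$ by dominated convergence. Hence there are integers $0=N_0<N_1<\cdots$ with
\begin{equation}\label{eq:blocks}
\sum_j\|r_{N_j}^\alpha\|_p<+\infty\quad\text{for all }|\alpha|\le m.
\end{equation}
Let $I_j$ be the (possibly empty) set of indices $n$ with $N_j<n\le N_{j+1}$.

\step{$(iv)\Rightarrow(i)$} Let $X_j=\sum_{n\in I_j}\xi_nf_n$. Lemma \ref{lem:gauss}(ii) gives
\[\E\|\partial^\alpha X_j\|_p^p\le C_p\|r_{N_j}^\alpha\|_p^p,\qquad
\E\Big\|U-\sum_{l<j}X_l\Big\|_p^p=C_p\|r_{N_j}^0\|_p^p.\]
By \eqref{eq:blocks} and the first relation, $\sum_j\E\|X_j\|_{W^{m,p}}<+\infty$, so $\sum_jX_j$ converges in $W^{m,p}(\D)$ almost surely. By \eqref{eq:blocks} and the second, it converges to $U$ in $L^p(\D)$ almost surely. This proves (i).

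\step{$(iv)\Rightarrow(ii)$} Let $V_\omega(x)=\sum_n\xi_n(\omega)g_n(x)$ where the series converges, and $V_\omega(x)=0$ elsewhere. This is a measurable process. For each $x$ the terms are independent and centered with summable variances, so the series converges almost surely and in $L^2(\Prob)$. Thus $V$ is Gaussian, with covariance function $k_\alpha=\sum_ng_n\otimes g_n$. This is a representer of $\partial^{\alpha,\alpha}k$ by \eqref{eq:termwise}, and $\sigma_\alpha\le s_\alpha$.

\step{$(iv)\Rightarrow(iii)$} Suppose first that $p>2$. For $\varepsilon\in\{\pm1\}^{I_j}$, set $\lambda_{j,\varepsilon}=2^{-|I_j|}$ and $\psi_{j,\varepsilon}=\sum_{n\in I_j}\varepsilon_ng_n$. Averaging over the signs removes the cross terms, and Jensen's inequality with Lemma \ref{lem:gauss}(iii) bounds the norms:
\[\sum_\varepsilon\lambda_{j,\varepsilon}\,\psi_{j,\varepsilon}\otimes\psi_{j,\varepsilon}=\sum_{n\in I_j}g_n\otimes g_n,\qquad
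\sum_\varepsilon\lambda_{j,\varepsilon}\|\psi_{j,\varepsilon}\|_p^2\le K_p^2\|r_{N_j}\|_p^2.\]
Summing over $j$ and using \eqref{eq:termwise} and \eqref{eq:blocks}, we obtain \eqref{eq:nuclear}.

Suppose now that $p\le2$. After adding a positive $L^p$ function to $s$, we may assume that $s>0$. Let $w=s^{1-p/2}$. By H\"older's inequality, $Af=wf$ is bounded from $L^2(\D)$ to $L^p(\D)$, and multiplication by $w\otimes w$ is bounded from $L^2(\D\times\D)$ to $L^p(\D\times\D)$. The functions $h_n=g_n/w$ satisfy $\sum_nh_n^2\le s^p\in L^1(\D)$. By \eqref{eq:trace}, the Mercer decomposition
\[\sum_nh_n\otimes h_n=\sum_n\lambda_n\,\phi_n\otimes\phi_n\]
has $\sum_n\lambda_n<+\infty$. Multiplying it by $w\otimes w$ gives \eqref{eq:nuclear} with $\psi_n=A\phi_n$, since $\|\psi_n\|_p\le\|A\|$.

In both cases \eqref{eq:nuclear} gives $\Op_k^\alpha f=\sum_n\lambda_n\langle\psi_n,f\rangle\psi_n$, which is a symmetric, positive and nuclear operator.
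\end{proof}

\begin{remark}
The first step only used an event of positive probability. Thus, if the paths lie in $W^{m,p}(\D)$ on such an event, they do so almost surely.
\end{remark}

\begin{remark}\label{rk:minimal}
The choice of representer in (ii) does not matter. Suppose that (iv) holds, and let $V$ be any measurable centered Gaussian process whose covariance represents $\partial^{\alpha,\alpha}k$, with standard deviation $\tau$. Apply Lemmas \ref{lem:exp} and \ref{lem:dom}, with the zero multi-index, to $\one_{\{\tau\le R\}}V$. Letting $R\to\infty$ gives $\tau\le s_\alpha$ a.e. Since the covariance of $V$ is dominated by $\tau\otimes\tau$, the function $\tau$ is, up to a null set, the smallest admissible $s_\alpha$ in (iv).
\end{remark}

\section{Sobolev regularity of the sample paths: the Hilbert case, $p=2$}\label{sec:hilbert}
The next result is Proposition 4.4 of \cite{henderson}. It needs no further tool.

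\begin{proposition}[Sample paths in $H^m$]\label{prop:hilbert}
Let $U$ be as in Proposition \ref{prop:main}. The following are equivalent.
\begin{enumerate}
\item (Sample path regularity) Almost surely, $U_\omega\in H^m(\D)$.
\item (Spectral structure) For all $|\alpha|\le m$, $\partial^{\alpha,\alpha}k\in L^2(\D\times\D)$ and $\Op_k^\alpha$ is trace class. Equivalently, each of these kernels has a representer $k_\alpha$ which is the covariance function of a measurable Gaussian process, with $\int_\D k_\alpha(x,x)dx<+\infty$.
\item (Mercer decomposition) The kernel $k$ has a Mercer decomposition $\sum_n\lambda_n\phi_n\otimes\phi_n$ in $L^2(\D\times\D)$, with $\phi_n\in H^m(\D)$ whenever $\lambda_n\ne0$. For all $|\alpha|\le m$, summing over these $n$,
\begin{gather*}
\partial^{\alpha,\alpha}k=\sum_n\lambda_n\,\partial^\alpha\phi_n\otimes\partial^\alpha\phi_n\quad\text{in }L^2(\D\times\D),\\
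\Tr(\Op_k^\alpha)=\sum_n\lambda_n\|\partial^\alpha\phi_n\|_2^2<+\infty.
\end{gather*}
\item (Imbedding of the RKHS) $H_k\subset H^m(\D)$, the natural map $i:H_k\to H^m(\D)$ is continuous and $ii^*$ is trace class. The last requirement is equivalent to $\ker(i)^\perp$ being separable and $i$ being Hilbert--Schmidt on it.
\end{enumerate}
When these hold, $\Tr(ii^*)=\sum_{|\alpha|\le m}\Tr(\Op_k^\alpha)$.
\end{proposition}

\begin{proof}
\leavevmode
\step{$(i)\Leftrightarrow(ii)$} The second form of (ii) is Proposition \ref{prop:main}(ii). If $\partial^{\alpha,\alpha}k\in L^2(\D\times\D)$, then $\langle\Op_k^\alpha\varphi,\psi\rangle=\E[\langle U,\partial^\alpha\varphi\rangle\langle U,\partial^\alpha\psi\rangle]$ for test functions, so $\Op_k^\alpha$ is symmetric and positive by density. If it is trace class, its Mercer decomposition gives Proposition \ref{prop:main}(iii) with $A_\alpha$ the identity. Conversely, \eqref{eq:nuclear} and \eqref{eq:trace} show that it is trace class.

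\step{$(i)\Rightarrow(iii)\Rightarrow(ii)$} Under (i), the previous step with $\alpha=0$ shows that $k$ has a Mercer decomposition. By Proposition \ref{prop:main}(iv), Lemma \ref{lem:dom} applies to the sequence $(\sqrt{\lambda_n}\,\phi_n)$. Its Point (b), with \eqref{eq:termwise} and \eqref{eq:trace}, gives (iii). Clearly (iii) contains (ii).

\step{$(i)\Leftrightarrow(iv)$} Let $(f_n)$ be the basis of $H_k$ from Lemma \ref{lem:exp}. By Proposition \ref{prop:main} and Lemma \ref{lem:dom}, (i) holds if and only if every $f_n$ lies in $H^m(\D)$ and $S:=\sum_n\|f_n\|_{H^m}^2$ is finite. In that case, the expansion $f=\sum_na_nf_n$ of any $f\in H_k$ converges pointwise and also absolutely in $H^m(\D)$. Hence $f\in H^m(\D)$ and $\|f\|_{H^m}\le S^{1/2}\|f\|_{H_k}$. Next, whenever $i$ is defined and continuous,
\[\Tr(ii^*)=\|i^*\|_{HS}^2=\|i\|_{HS}^2=S\quad\text{in }[0,+\infty].\]
This proves the equivalence. The two forms of (iv) agree because $H_k$ is separable and restriction to $\ker(i)^\perp$ preserves the Hilbert--Schmidt norm. Finally, $S=\sum_{|\alpha|\le m}\Tr(\Op_k^\alpha)$ by \eqref{eq:termwise} and \eqref{eq:trace}.
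\end{proof}

\section{Concluding remarks}\label{sec:ccl}
Henderson's criteria all amount to the domination \eqref{eq:intro}, for every $p\in[1,+\infty)$. This condition can be checked on any representer of $\partial^{\alpha,\alpha}k$, and by Remark \ref{rk:minimal} it identifies the correct values on the diagonal. The distinction between $p\le2$ and $p>2$ arises only when it is translated into a nuclear decomposition.

The case $p=+\infty$ is outside the scope of this argument. The moment identity of Lemma \ref{lem:gauss}(ii) has no analogue there, and a Gaussian process with bounded variance may have essentially unbounded paths.

\section{Appendix: proofs of the lemmas}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
(i) We may assume that $\E Z^2=1$. Let $b=\Prob(B)$. The density of $|Z|$ is at most $1$, so $\Prob(|Z|<b/2)\le b/2$. Therefore $B\cap\{|Z|\ge b/2\}$ has probability at least $b/2$, and $\E[\one_B|Z|]\ge b^2/4$.

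(ii) Integrate $\E|V(x)|^p=C_p\tau(x)^p$ over $\D$.

(iii) Let $\gamma_n$ be independent standard Gaussian variables with signs $\varepsilon_n$. The conditional expectation of $\sum_n\gamma_ng_n(x)$ given the signs is $(2/\pi)^{1/2}\sum_n\varepsilon_ng_n(x)$. Apply Jensen's inequality, integrate in $x$ and use (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
(i) Let $\mathcal{H}$ be the closed span of the $U(x)$ in $L^2(\Prob)$. Its elements are centered Gaussian variables. Each set $\{(\omega,x):U_\omega(x)<r\}$, $r\in\mathbb{Q}$, belongs to the $\sigma$-algebra generated by countably many measurable rectangles. So all the $U(x)$ are measurable with respect to one countably generated $\sigma$-algebra, and $\mathcal{H}$ is separable. Let $(\xi_n)$ be an orthonormal basis of $\mathcal{H}$. These variables are independent and standard Gaussian.

Set $f_n(x)=\E[\xi_nU(x)]$. This is a Borel function by Fubini's theorem, and $|f_n|\le\sigma$. Parseval's identity gives the expansions of $U(x)$ and of $k(x,y)$. The latter converges in $L^1_{loc}$ because $\sum_n|f_n\otimes f_n|\le\sigma\otimes\sigma$. The map $Y\mapsto\E[YU(\cdot)]$ is injective on $\mathcal{H}$ and sends $U(x)$ to $k(x,\cdot)$. Its image, with the inner product of $\mathcal{H}$, has the reproducing property and is therefore $H_k$. Thus $(f_n)$ is an orthonormal basis of $H_k$.

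(ii) For compact $K\subset\D$, Tonelli's theorem and the Cauchy--Schwarz inequality give $\E(\int_K|U|)^2\le(\int_K\sigma)^2<+\infty$. Exhausting $\D$ by compact sets shows that the paths are almost surely locally integrable. The same bound shows that $\langle U,\varphi\rangle\in L^2(\Prob)$ and justifies Fubini's theorem in the covariance formula. If $Y\in\mathcal{H}^\perp$, then $\E[Y\langle U,\varphi\rangle]=\int_\D\E[YU(x)]\varphi(x)dx=0$. Hence $\langle U,\varphi\rangle$ lies in $\mathcal{H}$ and is centered Gaussian.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
\leavevmode
\step{$(a)\Rightarrow(b)$} By the expansion of $k$, Point (a) reads
\begin{equation}\label{eq:sumsq}
\sum_n\langle f_n,\partial^\alpha\varphi\rangle^2\le\|s\varphi\|_1^2\quad\text{for all }\varphi\in C_c^\infty(\D).
\end{equation}
So $s\varphi\mapsto(-1)^{|\alpha|}\langle f_n,\partial^\alpha\varphi\rangle$ is a well defined linear form of norm at most $1$ on a subspace of $L^1(\D)$. By the Hahn--Banach theorem, it is given by integration against some $\theta_n\in L^\infty(\D)$. This means that $\partial^\alpha f_n$ exists and equals $\theta_ns$. Taking $\varphi=\rho_{j,x}$ in \eqref{eq:sumsq} gives, for every $N$,
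\[\sum_{n\le N}\langle\partial^\alpha f_n,\rho_{j,x}\rangle^2\le\langle s,\rho_{j,x}\rangle^2.\]
Let $j\to\infty$ using \eqref{eq:lebesgue}, then let $N\to\infty$.

\step{$(b)\Rightarrow(c)$} We have $\sum_n|\partial^\alpha f_n\otimes\partial^\alpha f_n|\le s\otimes s$ a.e., and $s\otimes s\in L^p(\D\times\D)$. By dominated convergence, the series in \eqref{eq:termwise} converges in $L^p(\D\times\D)$, and its sum is bounded in absolute value by $s\otimes s$. This sum is $\partial^{\alpha,\alpha}k$, because a series that converges in $L^1_{loc}$ can be differentiated term by term in the sense of distributions.

\step{$(c)\Rightarrow(a)$} We have $\langle k,\partial^\alpha\varphi\otimes\partial^\alpha\varphi\rangle=\langle\partial^{\alpha,\alpha}k,\varphi\otimes\varphi\rangle\le\langle s,|\varphi|\rangle^2$.
\end{proof}

\end{document}
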